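# EXACT METRIC ENTROPY OF KÄHLER POTENTIALS AND THE VOLUME OF A COHOMOLOGY CLASS

Claude

*Autonomous unpublished manuscript*

We study the number of $L^p$ balls of radius $\varepsilon$ needed to cover the normalized potentials of all closed positive currents in a class $\alpha$ on a compact Kähler manifold of dimension $n$. For every $1\le p<\infty$, its logarithm is shown to be $(c_{n,p}\operatorname{vol}(\alpha)+o(1))\varepsilon^{-n}$, where $c_{n,p}>0$ depends only on $n$ and $p$. Previously the order of growth was known for $p=1$ and Kähler classes.

We also find the entropy near each individual potential. This yields a large deviation principle for optimal nets and shows that, when the volume is positive, all but an exponentially small fraction of their members lie near the solution of the Calabi–Yau equation. The manifold need not be projective, nor the class rational.

**1. Introduction.** The metric entropy of a compact set of functions, the logarithm of the number of $\varepsilon$-balls needed to cover it, has been studied systematically since the work of Kolmogorov and Tikhomirov [18]. Its order of growth was found for Sobolev classes by Birman and Solomyak [8] and for convex sets and functions by Bronshtein [11]. A finer problem is to find the exact asymptotics and the geometric meaning of the leading coefficient. For bounded holomorphic functions this is known as Kolmogorov's problem. The coefficient is then a multiple of a relative capacity; see Nivoche [20], who completed an approach of Zakharyuta, Bandtlow and Nivoche [2] and Finski [14].

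In Kähler geometry, the basic compact set is that of the normalized potentials of closed positive currents in a cohomology class $\alpha$. Hisamoto [17], Theorem 1.1, recently proved that if $\alpha$ is a Kähler class on an $n$-dimensional manifold $X$, the $L^1$ entropy of this set lies between $c_X\varepsilon^{-n}$ and $C_X\varepsilon^{-n}$. This leaves open whether there is an asymptotic formula, and what its coefficient measures.

In Corollary 6.4 we answer both questions, in every $L^p$ with $1\le p<\infty$ and for every class containing a positive current. The entropy is
$$(c_{n,p}\operatorname{vol}(\alpha)+o(1))\,\varepsilon^{-n},$$
where $\operatorname{vol}(\alpha)$ is the volume introduced by Boucksom [9]. In particular, the coefficient does not depend on the smooth probability measure that defines the norm. For a Kähler class, the volume is $\int_X\alpha^n$. For the first Chern class of a line bundle $L$, it is $\limsup_k n!\,k^{-n}\dim H^0(X,L^k)$. Thus the entropy extends the asymptotic count of sections to classes for which no line bundle is available.

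The formula comes from a local result, Theorem 6.3, which expresses the entropy near a potential $u$ through an integral of a power of the Monge–Ampère density of $u$. When the volume is positive, the integral has a unique maximizer, the solution of the Calabi–Yau equation. We deduce in Theorem 7.2 that a member of an optimal net, chosen uniformly at random, converges to this solution. For example, if $c_1(X)=0$ and the norm is defined by the Ricci-flat volume form, covering numbers single out Yau's Ricci-flat metric [26] in each Kähler class. This resembles Bárány's theorem [3] that convex lattice polygons concentrate near a maximizer of affine perimeter. A different probabilistic construction of canonical metrics, based on sections of line bundles, is due to Berman [6].

The proof has three parts. In Section 3 we obtain the bound $O(\varepsilon^{-n})$ in every $L^q$, $q<\infty$. The $L^1$ argument in [17] uses only that the Laplacian is a finite measure, which for $n\ge2$ does not even give membership in $L^q$ when $q\ge n/(n-1)$. We use polynomials instead. In Section 4 we replace entropy by a quantity that is exactly additive on products and is insensitive to changes on small sets. In Sections 5 and 6 we reduce the problem to functions near $|z|^2$ on a cube.

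The constant $c_{n,p}$ is defined by this model problem, and we do not evaluate it in closed form. We also do not consider the Mabuchi–Darvas metric, which is the subject of the other results of [17].

**2. Notation, definitions and background.** Throughout, $n\ge1$ and $1\le p<\infty$ are fixed, and
$$s=\frac{p}{n+p},\qquad b=s(1-s)^{n/p},\qquad \kappa=n!\,(2/\pi)^n.$$
Lebesgue measure in $\mathbb C^n$ is $\lambda$, and $dd^c=(i/\pi)\partial\bar\partial$, so that $(dd^c|z|^2)^n=\kappa\lambda$. We abbreviate plurisubharmonic to psh. The restriction of a measure $\nu$ to $E$ is $\nu|E$. The value of $C$ may change from line to line.

An *$\varepsilon$-net* for $S\subset L^q(\nu)$ is a subset of $L^q(\nu)$ such that the closed $\varepsilon$-balls about its members cover $S$. The logarithm of the least size of such a net is $H(\varepsilon,S,L^q(\nu))$. We omit the space when it is $L^p$ and the measure is clear. Doubling the radius allows the centers to be taken in $S$. If $\nu$ is a probability measure, then discretizing an additive constant gives, for $\zeta,M>0$,
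$$H((1+\zeta)\varepsilon,S+[-M,M])\le H(\varepsilon,S)+\log\Big(1+\frac{M}{\zeta\varepsilon}\Big).\tag{1}$$

Let $X$ be a compact connected Kähler manifold of dimension $n$, and let $\mu$ be a smooth positive volume form with $\mu(X)=1$. Let $\theta$ be a smooth closed real $(1,1)$-form with class $\alpha$. In a small chart we write
$$\theta=dd^c\psi,\qquad \mu=g\lambda,$$
with $\psi$ and $g>0$ smooth. A function $u\not\equiv-\infty$ is *$\theta$-psh* if $\psi+u$ is psh in each such chart. We assume that such functions exist, and put
$$\mathcal P=\Big\{u: u\text{ is }\theta\text{-psh},\ \int_Xu\,d\mu=0\Big\}.$$
This set is convex and compact in every $L^q(\mu)$, $1\le q<\infty$, and all these norms induce the same topology on it. A family of psh functions that is bounded in $L^1(U)$ is locally uniformly bounded above and is bounded in every $L^q_{\rm loc}(U)$. See [16] for these facts.

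The next result goes back to the differentiability theory of Calderón and Zygmund. It holds for every locally integrable function whose Laplacian is a measure; see [1], Section 4.

PROPOSITION 2.1. *If $v$ is psh, then for almost every $x$ there is a real polynomial $P_x$ of degree at most two such that*
$$\int_{|z-x|<r}|v-P_x|\,d\lambda=o(r^{2n+2})\qquad(r\to0).$$

Write $P_x(z)=h_x(z)+G_x(z-x)$, with $h_x$ pluriharmonic and $G_x$ a Hermitian form. Rescaling about $x$, applying $dd^c$ and using Lebesgue's differentiation theorem, we see that $dd^cG_x$ is almost everywhere the value at $x$ of the absolutely continuous part $(dd^cv)_{\rm ac}$. In particular, $G_x\ge0$.

For $u\in\mathcal P$, define $m_u$ by the pointwise identity $(\theta+dd^cu)_{\rm ac}^n=m_u\mu$. If $G_x$ corresponds to $v=\psi+u$, then almost everywhere
$$g(x)^{1-s}(\det G_x)^s=\kappa^{-s}m_u(x)^s g(x).\tag{2}$$
The *volume* of $\alpha$ is
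$$\operatorname{vol}(\alpha)=\sup_{u\in\mathcal P}\int_Xm_u\,d\mu.$$
It is finite, and has the values described in Section 1, by [9]. We put
$$A(u)=\int_Xm_u^s\,d\mu.$$
By Jensen's inequality,
$$A(u)^{1/s}\le\operatorname{vol}(\alpha),\tag{3}$$
with equality if and only if $m_u=\operatorname{vol}(\alpha)$ almost everywhere.

Call a function on $X$ *regular* if it is smooth outside a proper analytic subset and is locally the sum of a psh function and a smooth one. The following results are due to Boucksom [9], Theorems 2.6, 4.6 and 4.8 and Corollary 2.7, in the numbering of the arXiv version. They build on Demailly's regularization [12]. For (i), note that by Yau's theorem $\mu$ is the $n$th power of a Kähler form.

PROPOSITION 2.2. (i) *There is a $u\in\mathcal P$ with $m_u=\operatorname{vol}(\alpha)$ almost everywhere.*

(ii) *If $\operatorname{vol}(\alpha)>0$, there are a Kähler form $\omega$ and a regular function $u_*$ with $\theta+dd^cu_*\ge\omega$.*

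(iii) *For $u\in\mathcal P$ and a Kähler form $\omega$, there are regular $u_j\to u$ in $L^1$ and positive $t_j\to0$ such that $\theta+dd^cu_j\ge-t_j\omega$ and $(dd^cu_j)_{\rm ac}\to(dd^cu)_{\rm ac}$ almost everywhere.*

The *nonpluripolar Monge–Ampère measure* $\operatorname{MA}(u)$ is defined locally, with $v=\psi+u$, as the increasing limit of the Bedford–Taylor measures $1_{\{v>-j\}}(dd^c\max\{v,-j\})^n$. The next result, from [10], Section 1 and Theorem A, is needed only in Section 7.

PROPOSITION 2.3. *Suppose that $\operatorname{vol}(\alpha)>0$. Then $\operatorname{MA}(u)(X)\le\operatorname{vol}(\alpha)$ for all $u\in\mathcal P$, and there is exactly one $u_\mu\in\mathcal P$ with $\operatorname{MA}(u_\mu)=\operatorname{vol}(\alpha)\mu$.*

The extension theorem of Ohsawa and Takegoshi [21] extends holomorphic functions from a hyperplane $\{z_j=0\}$ with the additional weight $(1+|z_j|^2)^{-2}$. Applying it once for each coordinate gives the following form.

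PROPOSITION 2.4. *If $v$ is psh on $\mathbb C^n$ and $v(0)>-\infty$, there is an entire function $f$ with $f(0)=1$ and*
$$\int_{\mathbb C^n}|f|^2e^{-v}(1+|z|^2)^{-2n}\,d\lambda\le C(n)e^{-v(0)}.$$

We also need Warren's bound [25], in the version that allows zero signs [22].

PROPOSITION 2.5. *If $\ell\ge N$, a list of $\ell$ real polynomials of degree at most four on $\mathbb R^N$ has at most $(C\ell/N)^N$ sign vectors in $\{-1,0,1\}^\ell$, where $C$ is an absolute constant.*

**3. Entropy bounds in all $L^q$ spaces.** Put $\rho(z)=\frac12\log(1+|z|^2)$. Let $\sigma$ be the Fubini–Study probability measure, which is proportional to $(1+|z|^2)^{-n-1}\lambda$, and let
$$\mathcal L=\{u:\mathbb C^n\to[-1,0]: u+\rho\text{ is psh}\}.$$

The first lemma combines Demailly's Bergman kernel method [12], with a lower bound of order $k^n$ of the kind found in [7], and Gaussian sections as in [24]. Hisamoto [17] uses a related combination for the Mabuchi–Darvas metric.

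LEMMA 3.1. *Let $u\in\mathcal L$, let $k\ge1$ be an integer and put $m=2k+2n$. There is a nonzero polynomial $f$ of degree at most $m$ such that $w=k^{-1}(\log|f|-m\rho)$ satisfies*
$$\int e^{k|w-u|}\,d\sigma\le C(n).$$

PROOF. Since $u$ is bounded, the entire functions for which
$$\|f\|^2=\int|f|^2e^{-2ku-2m\rho}\,d\sigma$$
is finite are precisely the polynomials of degree at most $m$. Choose an orthonormal basis $(f_j)$ and put
$$B=\sum_j|f_j|^2e^{-2ku-2m\rho}.$$
Then $\int B\,d\sigma=\binom{m+n}{n}\le Ck^n$.

We claim that $B\ge k^n/C$ everywhere. The members of $\mathcal L$ extend to potentials on $\mathbb P^n$, and $|f|e^{-m\rho}$ is the Fubini–Study norm of a section of $\mathcal O(m)$. By invariance under $U(n+1)$, it suffices to prove the claim at the origin.

Apply Proposition 2.4 to $2k(u+\rho)$ in the variable $\sqrt k\,z$. We obtain an entire $f$ with $f(0)=1$ and
$$\int|f|^2e^{-2k(u+\rho)}(1+k|z|^2)^{-2n}\,d\lambda\le Ck^{-n}e^{-2ku(0)}.$$
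Bernoulli's inequality gives $(1+t)^{k+2n}\ge(2n)^{-2n}(1+kt)^{2n}$ for $t\ge0$. Hence $\|f\|^2\le Ck^{-n}e^{-2ku(0)}$. The claim follows, since $B(0)\ge e^{-2ku(0)}/\|f\|^2$.

Now take $f=k^{-n/2}\sum_j\xi_jf_j$, where the $\xi_j$ are independent standard complex Gaussian variables. At each point, $e^{k(w-u)}$ has the distribution of $(B/k^n)^{1/2}|\xi_1|$. Both $|\xi_1|$ and its reciprocal have finite mean, so the two bounds for $B$ give
$$E\int\big(e^{k(w-u)}+e^{-k(w-u)}\big)\,d\sigma\le C.$$
Some realization therefore has the required property. $\square$

The next proof uses the sampling argument of Dudley [13].

LEMMA 3.2. *Let $m,M,q\ge1$ and let $h_*$ be a fixed continuous function. Let $\mathcal D$ consist of the functions*
$$h=\log|f_1|-2\log|f_2|+h_*$$
*with $\|h\|_{L^{2q}(\sigma)}\le M$, where $f_1,f_2$ are nonzero polynomials of degree at most $m$. Then for $0<\eta\le1$,*
$$H(\eta,\mathcal D,L^q(\sigma))\le C(n,q,M)\,m^n\log(2/\eta).$$

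PROOF. Let $h_1,\dots,h_R\in\mathcal D$ have mutual $L^q$ distances greater than $\eta$. By Hölder's inequality, their mutual $L^1$ distances are at least $\xi=\eta^{2q-1}(2M)^{2-2q}$. Truncation at $\pm T$, where $T=4M^2/\xi$, changes each function by at most $M^2/T=\xi/4$ in $L^1$. Consequently, if $x$ has law $\sigma$ and $t$ is independent and uniform on $[-T,T]$, then for $i\ne j$ the number $t$ lies strictly between $h_i(x)$ and $h_j(x)$ with probability at least $\delta=\xi/(4T)$.

Let $N\le Cm^n$ be the number of real coefficients of $(f_1,f_2)$, and draw $\ell=N+\lceil2\delta^{-1}\log R\rceil$ independent pairs $(x,t)$. With positive probability they separate every pair $h_i,h_j$ in this way and avoid the zeros of all the polynomials involved. The sign of $h(x)-t$ is that of
$$|f_1(x)|^2-e^{2t-2h_*(x)}|f_2(x)|^4,$$
which is a polynomial of degree at most four in the coefficients. By Proposition 2.5, $y=N^{-1}\log R$ satisfies $e^y\le C(1+y/\delta)$. Thus $y\le C\log(2/\delta)$. A maximal separated set is a net, so the lemma follows. $\square$

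THEOREM 3.3. *Let $K$ be a compact subset of an open set $U\subset\mathbb C^n$, and let $S$ be a family of psh functions that is bounded in $L^1(U)$. For each $1\le q<\infty$, there is a $C$ such that*
$$H(\varepsilon,S,L^q(\lambda|K))\le C\varepsilon^{-n}\qquad(\varepsilon>0).$$
*The same estimate holds for $\mathcal P$ in $L^q(\mu)$.*

PROOF. We first treat $\mathcal L$, distributing the error among dyadic scales as in [8]. For $u\in\mathcal L$, let $w_j$ be given by Lemma 3.1 with $k=2^j$, so that $\|u-w_j\|_{L^{2q}(\sigma)}\le C2^{-j}$. Put $h_0=w_0$ and $h_j=2^j(w_j-w_{j-1})$ for $j\ge1$. As $u$ varies, $h_j$ stays in a family of the type in Lemma 3.2, with $m\le C2^j$ and $M$ independent of $j$.

We have $w_J=\sum_{j=0}^J2^{-j}h_j$. Approximating each $h_j$ within $4^{j-J}$ therefore approximates $u$ within $C2^{-J}$ in $L^q(\sigma)$. The logarithm of the number of approximants is at most
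$$C\sum_{j=0}^J2^{jn}(1+J-j)\le C2^{Jn}.$$
Since $\mathcal L$ is bounded, it follows that for every $q<\infty$,
$$H(\varepsilon,\mathcal L,L^q(\sigma))\le C\varepsilon^{-n}\qquad(\varepsilon>0).\tag{4}$$

Now consider $S$. After taking a finite cover of $K$, rescaling and subtracting a constant, we may assume that $K$ is the closed unit ball and that the members of $S$ are psh and nonpositive on $\{|z|<3\}$. For $u\in S$, put $u_j=\max\{u,-j\}$, $j\ge0$. For $j\ge1$, the psh function
$$l_j=3j\big(\rho-\tfrac12\log2\big)-j$$
is at most $-j$ on $K$ and is positive for $|z|\ge2$. Hence $\max\{u_j,l_j\}$ extends by $l_j$ to a psh function $\tilde u_j$ on $\mathbb C^n$. It equals $u_j$ on $K$, and $\tilde u_j/(3j)-\rho\in\mathcal L$. By (4), the family $S_j=\{u_j-u_{j-1}:u\in S\}$ satisfies
$$H(\varepsilon,S_j,L^{2q}(\lambda|K))\le C(j/\varepsilon)^n,$$
even if the centers are required to lie in $S_j$.

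As $S$ is bounded in $L^{10q}(\lambda|K)$, each member of $S_j$ vanishes on $K$ outside a set of measure at most $Cj^{-10q}$. For the difference of two members, Hölder's inequality bounds the $L^q$ norm by $Cj^{-5}$ times the $L^{2q}$ norm. Therefore
$$H\big(\varepsilon/(2j^2),S_j,L^q(\lambda|K)\big)\le Cj^{-2n}\varepsilon^{-n}.$$
These bounds are summable, and in particular all but finitely many of the corresponding minimal nets are singletons. Since $u=\sum_{j\ge1}(u_j-u_{j-1})$ in $L^q$ and $\sum_j1/(2j^2)<1$, adding the nets proves the estimate for $S$.

For $\mathcal P$, apply this to the functions $\psi+u$ in finitely many charts. $\square$

**4. Some properties of weighted covers.** Let $\nu$ be a finite measure on a space $\Omega$ and let $S\subset L^p(\nu)$ be nonempty. A *weighted cover* of $S$ is a countable family of real measurable functions $v_i$ and weights $\omega_i\ge0$ such that
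$$\sum_i\omega_i\exp\Big(-\int|u-v_i|^p\,d\nu\Big)\ge1\qquad\text{for all }u\in S.$$
Let $\Phi(S,\nu)\ge0$ be the infimum of $\log\sum_i\omega_i$ over all weighted covers. For real $k>0$, put
$$\Phi_k(S,\nu)=\Phi(S,k^{n+p}\nu).$$
This is a fractional covering number with the exponential kernel familiar from rate distortion theory [5]. Part (iv) below is the usual multiplicativity of fractional covers; compare [19].

LEMMA 4.1. (i) *The quantity $\Phi(S,\nu)$ increases with $S$ and with $\nu$. It is unchanged when a fixed function is added to all members of $S$, and $\Phi(tS,\nu)=\Phi(S,t^p\nu)$ for $t>0$.*

(ii) *For all $k,\varepsilon>0$, we have $\Phi_k(S,\nu)\le H(\varepsilon,S,L^p(\nu))+k^{n+p}\varepsilon^p$.*

(iii) *If $S$ contains two different elements of $L^p(\nu)$, then $\Phi(S,\nu)>0$.*

(iv) *Let $\Omega_1,\dots,\Omega_m$ be disjoint and let $S_j$ be a family of functions on $\Omega_j$. Suppose that for every choice of $u_j\in S_j$, some member of $S$ equals $u_j$ on $\Omega_j$ for all $j$. Then*
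$$\Phi(S,\nu)\ge\sum_j\Phi(S_j,\nu|\Omega_j).$$

PROOF. Part (i) follows from the definition. For (ii), give each member of an $\varepsilon$-net the weight $\exp(k^{n+p}\varepsilon^p)$. If two members of $S$ are at distance $2d>0$, every $v_i$ is at distance at least $d$ from one of them. Adding their two covering inequalities gives $(1+e^{-d^p})\sum_i\omega_i\ge2$, which proves (iii).

For (iv), induction reduces us to $m=2$. Let $(\omega_i,v_i)$ cover $S$, and fix $u_2\in S_2$. The functions $v_i$ with weights
$$\omega_i\exp\Big(-\int_{\Omega_2}|u_2-v_i|^p\,d\nu\Big)$$
cover $S_1$ on $\Omega_1$. These weights therefore sum to at least $Z=\exp\Phi(S_1,\nu|\Omega_1)$. As $u_2$ was arbitrary, $(\omega_i/Z,v_i)$ covers $S_2$ on $\Omega_2$. $\square$

The next lemma is the reason why an entropy bound in a stronger norm was needed.

LEMMA 4.2. *Given $M,\eta>0$, there are $\beta,k_0>0$ with the following property. Suppose that $H(\varepsilon,S,L^{2p}(\nu))\le M\varepsilon^{-n}$ for $0<\varepsilon\le1$. Suppose also that each member of $S$ agrees with some member of a family $\tilde S$ outside a set of measure at most $\beta$. Then for $k\ge k_0$,*
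$$\Phi_k(S,\nu)\le\Phi_k(\tilde S,\nu)+\eta k^n.$$
*In particular, the entropy hypothesis alone implies that $\Phi_k(S,\nu|E)\le\eta k^n$ whenever $\nu(E)\le\beta$ and $k\ge k_0$.*

PROOF. Choose $k_0$ with $Mk_0^{-n}\le\eta/2$. For $k\ge k_0$, let $(f_j)$ be a $(k_0/k)$-net for $S$ in $L^{2p}$ with at most $e^{\eta k^n/2}$ members. Let $(\omega_i,v_i)$ be a weighted cover of $\tilde S$ for $k^{n+p}\nu$. For a number $T$ to be chosen, let $v_{ij}(x)$ be the point of the interval
$$[f_j(x)-T/k,\ f_j(x)+T/k]$$
nearest to $v_i(x)$.

Let $u\in S$ agree with $\tilde u\in\tilde S$ outside $E$, where $\nu(E)\le\beta$. Choose $j$ so that $Y=k|u-f_j|$ has $L^{2p}$ norm at most $k_0$. Outside $E\cup\{Y>T\}$, the value $u=\tilde u$ lies in the interval, so $|u-v_{ij}|\le|\tilde u-v_i|$. Everywhere, $k|u-v_{ij}|\le Y+T$. It follows that
$$k^p\int|u-v_{ij}|^p\,d\nu\le k^p\int|\tilde u-v_i|^p\,d\nu+2^p\big(T^p\beta+k_0^{2p}T^{-p}\big).$$
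Choose $T$ and then $\beta$ so that the last term is at most $\eta/2$. The functions $v_{ij}$ with weights $\omega_ie^{\eta k^n/2}$ then cover $S$, which proves the first assertion. For the second, use the measure $\nu|E$ and $\tilde S=\{0\}$. $\square$

We now pass from weighted covers back to nets. We shall use the identity
$$\sup_{k>0}\big(ak^n-k^{n+p}\varepsilon^p\big)=b\,a^{1/s}\varepsilon^{-n}\qquad(a>0),\tag{5}$$
in which the supremum is attained at $k=((1-s)a)^{1/p}/\varepsilon$.

LEMMA 4.3. (i) *If $\liminf_{k\to\infty}k^{-n}\Phi_k(S,\nu)\ge a>0$, then*
$$\liminf_{\varepsilon\to0}\varepsilon^nH(\varepsilon,S)\ge b\,a^{1/s}.$$

(ii) *Suppose that $H(\varepsilon,S)=O(\varepsilon^{-n})$. Let $\Omega_1,\dots,\Omega_m$ partition $\Omega$, and suppose that $\limsup_{k\to\infty}k^{-n}\Phi_k(S,\nu|\Omega_i)\le a_i$ for each $i$. Then*
$$\limsup_{\varepsilon\to0}\varepsilon^nH(\varepsilon,S)\le b\Big(\sum_ia_i+\max_ia_i\Big)^{1/s}.$$

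PROOF. Part (i) follows from Lemma 4.1(ii) and (5).

In (ii) we may increase the $a_i$ slightly and assume that the hypotheses hold with smaller numbers $a_i'<a_i$, with strict inequality. Put $a=\sum_ia_i$ and $a_*=\max_ia_i$. For large $k$, normalizing a weighted cover gives a discrete probability measure $\pi_{i,k}$ on functions $v$ on $\Omega_i$ such that, for each $u\in S$,
$$\int e^{-Y}\,d\pi_{i,k}\ge e^{-a_i'k^n},\qquad\text{where }Y(v)=k^{n+p}\int_{\Omega_i}|u-v|^p\,d\nu.$$
Put $t=a_ik^n$. If $\pi_{i,k}\{Y\le y\}<e^{y-t}$ for all $y\in[0,t]$, then
$$\int e^{-Y}\,d\pi_{i,k}=\int_0^\infty e^{-y}\pi_{i,k}\{Y\le y\}\,dy\le(t+1)e^{-t},$$
which is impossible once $k$ exceeds a bound independent of $u$. Hence there is a number $d_{i,k}=d_{i,k}(u)\in[0,a_ik^{-p}]$ with
$$\pi_{i,k}\Big\{v:\int_{\Omega_i}|u-v|^p\,d\nu\le d_{i,k}\Big\}\ge\exp\big(-a_ik^n+k^{n+p}d_{i,k}\big).\tag{6}$$

Fix $\zeta>0$ and a large integer $J$, independent of $\varepsilon$. Form a list of $2Jm+1$ vectors $(k_1,\dots,k_m)$ as follows. Start with all entries equal to $(1+\zeta)^{-J}/\varepsilon$. Multiply the entries by $1+\zeta$ one at a time, in cyclic order, until all equal $(1+\zeta)^J/\varepsilon$. Each vector defines a product measure $\prod_i\pi_{i,k_i}$ on functions on $\Omega$. Let $\pi$ be the average of these measures. It does not depend on $u$.

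Fix $u\in S$, and associate with each vector the numbers
$$D=\sum_id_{i,k_i},\qquad W=\sum_i\big(a_ik_i^n-k_i^{n+p}d_{i,k_i}\big).$$
If $J$ is large enough, then $D\le\varepsilon^p$ for the last vector. Consider the first vector for which $D\le\varepsilon^p$. We claim that it satisfies
$$W\le W_0:=b\big((1+\zeta)^na+a_*\big)^{1/s}\varepsilon^{-n}.$$
If it is the initial vector, then $W\le a(1+\zeta)^{-Jn}\varepsilon^{-n}\le W_0$, again for large $J$. Otherwise it arose by changing one entry from some $k$ to $(1+\zeta)k$, and all its entries have one of these two values. The preceding value of $D$ exceeded $\varepsilon^p$, so the present one is at least $\varepsilon^p-a_*k^{-p}$. Therefore
$$W\le\big((1+\zeta)^na+a_*\big)k^n-k^{n+p}\varepsilon^p,$$
and (5) proves the claim.

By (6), the $\varepsilon$-ball about any $u\in S$ has $\pi$-measure at least $e^{-W_0}/(2Jm+1)$. Take a $\zeta\varepsilon$-net contained in $S$, with $R$ members and $\log R=O(\varepsilon^{-n})$. Draw
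$$\lceil(2Jm+1)e^{W_0}(1+\log R)\rceil$$
independent functions from $\pi$. With positive probability, each member of the net is within $\varepsilon$ of one of them. Thus
$$H((1+\zeta)\varepsilon,S)\le W_0+O(\log(1/\varepsilon)).$$
Let $\varepsilon\to0$ and then $\zeta\to0$. $\square$

**5. A model problem on the cube.** Let $Q=(-1/2,1/2)^{2n}\subset\mathbb C^n$ and $\varphi(z)=|z|^2$. For $\delta>0$, let
$$\mathcal S(\delta)=\Big\{u\text{ psh on }2Q:\int_{2Q}|u-\varphi|\,d\lambda\le\delta\Big\}.$$
Define
$$\gamma=\inf_{\delta>0}\ \limsup_{k\to\infty}k^{-n}\Phi_k(\mathcal S(\delta),\lambda|Q),\qquad c_{n,p}=\frac{b\,\gamma^{1/s}}{\kappa}.\tag{7}$$
Both numbers depend only on $n$ and $p$.

For a positive definite Hermitian form $G$, fix a complex linear map $L$ with $G(Lz)=|z|^2$. We call $D=x+rLQ$ the *$G$-cell* with center $x$ and size $r$. Its measure is $\lambda(D)=r^{2n}/\det G$.

LEMMA 5.1. *Let $S$ be a family of functions on $Q$, let $h$ be a fixed function and let $g_0>0$ be a constant. Let $S^D$ consist of the functions on the $G$-cell $D$ given by*
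$$x+rLz\longmapsto r^2u(z)+h(z),\qquad u\in S.$$
*Then $\Phi_k(S^D,g_0\lambda|D)=\Phi_{k'}(S,\lambda|Q)$, where*
$$(k')^n=k^n\lambda(D)\,g_0^{1-s}(\det G)^s.\tag{8}$$

PROOF. A change of variables and Lemma 4.1(i) give the identity with $(k')^{n+p}=k^{n+p}r^{2n+2p}g_0/\det G$. Raise this to the power $n/(n+p)=1-s$. $\square$

LEMMA 5.2. *We have $0<\gamma<\infty$.*

PROOF. Finiteness follows from Theorem 3.3 and Lemma 4.1(ii) with $\varepsilon=1/k$.

Choose a nonzero $\chi\in C_c^\infty(Q)$ such that $\varphi+\chi$ is psh. Divide $Q$ into $N^{2n}$ equal cubes. On the cube with center $y$, add to $\varphi$ either $0$ or $N^{-2}\chi(N(z-y))$. For fixed $\delta$ and large $N$, all resulting functions lie in $\mathcal S(\delta)$. With $k=N^2$, Lemmas 4.1(iv) and 5.1 give
$$\Phi_k(\mathcal S(\delta),\lambda|Q)\ge k^n\Phi_1(\{0,\chi\},\lambda|Q).$$
The last factor does not depend on $\delta$ and is positive by Lemma 4.1(iii). $\square$

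The definition of $\gamma$ involves only an upper limit. The next lemma extracts from it a single family whose members can be placed side by side. This will give a lower bound at every sufficiently fine scale.

LEMMA 5.3. *For each $\gamma'<\gamma$, there are a number $k_*>0$ and a uniformly bounded family $S_*$ of psh functions on $Q$, all equal to $\varphi$ outside a fixed compact subset of $Q$, such that*
$$\Phi_{k_*}(S_*,\lambda|Q)\ge\gamma'k_*^n.$$

PROOF. Let $\eta>0$. Theorem 3.3 gives the entropy hypothesis of Lemma 4.2 for $\mathcal S(1)$ on $Q$. Let $\beta$ and $k_0$ be the resulting constants.

Choose a closed cube $Q'\subset Q$ with $\lambda(Q\setminus Q')\le\beta/2$. Let $\chi$ be smooth, with $|\chi|\le1$, equal to $1$ on $Q'$ and to $-1$ outside a compact subset of $Q$. Choose $\tau>0$ so that $\eta\varphi+\tau\chi$ is psh. For $u\in\mathcal S(\delta)$ and $0<r<1/2$, the submean inequality gives
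$$u\le\varphi+r^2+C\delta r^{-2n}\quad\text{on }Q.$$
We can therefore fix $\delta\le\min\{1,\tau\beta/2\}$ so that $u\le\varphi+\tau/2$ on $Q$ for all $u\in\mathcal S(\delta)$.

Let $S_*$ consist of the psh functions
$$\hat u=\max\Big\{\frac{u+\eta\varphi+\tau\chi}{1+\eta},\ \varphi\Big\},\qquad u\in\mathcal S(\delta).$$
We have $0\le\hat u-\varphi\le2\tau$, and $\hat u=\varphi$ where $\chi=-1$. Moreover,
$$u=(1+\eta)\hat u-\eta\varphi-\tau$$
on $Q'\cap\{u\ge\varphi-\tau\}$. The complement of this set in $Q$ has measure at most $\beta/2+\delta/\tau\le\beta$.

By (7), there is a $k\ge k_0$ with $\Phi_k(\mathcal S(\delta),\lambda|Q)\ge(\gamma-\eta)k^n$. Put $k_*=(1+\eta)^sk$. Lemmas 4.1(i) and 4.2 give
$$\Phi_{k_*}(S_*,\lambda|Q)=\Phi_k((1+\eta)S_*,\lambda|Q)\ge(\gamma-2\eta)(1+\eta)^{-ns}k_*^n.$$
It remains to take $\eta$ small. $\square$

**6. Asymptotics of the entropy.** Fix finitely many disjoint open sets that cover almost all of $X$, each relatively compact in a chart as in Section 2. All cells below have their closures in these sets. We use Vitali's covering theorem in the following form ([23], Chapter IV, Section 3). Suppose that for almost every $x$ we are given a positive definite form $G$, depending on $x$, together with all sufficiently small $G$-cells centered at $x$. Then finitely many disjoint cells from this family cover $X$ up to a set of arbitrarily small measure.

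LEMMA 6.1. *If $u_0\in\mathcal P$ and $t>c_{n,p}A(u_0)^{1/s}$, there is an open neighborhood $\mathcal U$ of $u_0$ in $\mathcal P$ such that*
$$\limsup_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal U)\le t.$$

PROOF. Let $\eta>0$, and choose $\delta$ so that the upper limit in (7) is at most $\gamma+\eta$. Put
$$F=(\gamma+\eta)\kappa^{-s}(m_{u_0}+\eta)^s\in L^1(\mu).$$
Almost every $x$ is a Lebesgue point of $F$ at which Proposition 2.1 and (2) hold for $\psi+u_0$. Fix such an $x$. By (2), we can choose $\zeta>0$ so small that the positive definite form $G=G_x+\zeta|\cdot|^2$ satisfies
$$(\gamma+\eta)g(x)^{1-s}(\det G)^s<F(x)g(x).\tag{9}$$
For a small $G$-cell $D=x+rLQ$ and $u\in\mathcal P$, define
$$u^D(z)=r^{-2}\big(\psi+u-h_x+\zeta|\cdot-x|^2\big)(x+rLz).$$
This function is psh on $2Q$, and $u_0^D\to\varphi$ in $L^1(2Q)$ as $r\to0$. For each sufficiently small $r$, there is therefore an open neighborhood $\mathcal U_D$ of $u_0$ such that $u^D\in\mathcal S(\delta)$ for all $u\in\mathcal U_D$. By Lemma 5.1 with $g_0=\sup_Dg$,
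$$\limsup_{k\to\infty}k^{-n}\Phi_k(\mathcal U_D,\mu|D)\le(\gamma+\eta)\lambda(D)g_0^{1-s}(\det G)^s\le\int_DF\,d\mu.\tag{10}$$
The last inequality holds for small $r$ by (9). We may also require that $\int_DF\,d\mu\le\eta$.

Let $\beta$ be given by Theorem 3.3 and Lemma 4.2 for $\mathcal P$ and $\eta$. Choose finitely many disjoint cells as above whose union has a complement $E$ with $\mu(E)\le\beta$. Let $\mathcal U$ be the intersection of their neighborhoods $\mathcal U_D$. Then $\Phi_k(\mathcal U,\mu|E)\le\eta k^n$ for large $k$. Together with (10) and Lemma 4.3(ii), this gives
$$\limsup_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal U)\le b\Big(\int_XF\,d\mu+2\eta\Big)^{1/s}.$$
The right side tends to $c_{n,p}A(u_0)^{1/s}$ as $\eta\to0$. $\square$

LEMMA 6.2. *If $\mathcal U$ is open in $\mathcal P$ and $u_0\in\mathcal U$, then*
$$\liminf_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal U)\ge c_{n,p}A(u_0)^{1/s}.$$

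PROOF. We may assume that $A(u_0)>0$, so that $\operatorname{vol}(\alpha)>0$. Take $u_*$ and $\omega$ from Proposition 2.2(ii), and take $u_j\to u_0$ and $t_j$ from part (iii). For large $j$, the function
$$w_j=(1-2t_j)u_j+2t_ju_*$$
is regular and satisfies $\theta+dd^cw_j\ge t_j\omega$. After subtracting their means, the $w_j$ converge to $u_0$ in $\mathcal P$. Since $m_{w_j}\to m_{u_0}$ almost everywhere, Fatou's lemma gives $\liminf A(w_j)\ge A(u_0)$. It is thus enough to treat the case in which $u_0$ is smooth, with $\theta+dd^cu_0>0$, on an open set $\Omega$ of full measure.

Fix $0<\gamma'<\gamma$ and $0<\eta<1/2$, and take $S_*$ and $k_*$ from Lemma 5.3. For $x\in\Omega$, put $G=(1-\eta)G_x$, where $G_x$ is the complex Hessian of $\psi+u_0$. Every sufficiently small $G$-cell $D$ centered at $x$ is relatively compact in $\Omega$, and $\psi+u_0-G$ is psh on it. By (2) and continuity, it also satisfies
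$$\lambda(D)g_0^{1-s}(\det G)^s\ge(1-2\eta)^{ns}\kappa^{-s}\int_Dm_{u_0}^s\,d\mu,\tag{11}$$
where now $g_0=\inf_Dg$. Fix finitely many disjoint such cells, with the integral of $m_{u_0}^s$ over their union at least $(1-\eta)A(u_0)$.

Let $k$ be large, and consider one of these cells $D$, of size $R$. Choose $r$ so that (8), applied to a $G$-cell of size $r$ with this $g_0$, gives $k'=k_*$. Then $r$ is a constant multiple of $k^{-1/2}$. The cell $D$ contains $\lfloor R/r\rfloor^{2n}$ disjoint cells $y+rLQ$. In each of them choose any $\hat u\in S_*$, and replace $u_0$ by
$$u(y+rLz)=u_0(y+rLz)+r^2\big(\hat u(z)-\varphi(z)\big).$$
On this small cell, $\psi+u$ is the sum of the psh function $\psi+u_0-G(\cdot-y)$ and a rescaled copy of $\hat u$. Also, $u=u_0$ near its boundary.

Making these replacements independently in all the small cells of all the chosen $D$ therefore produces $\theta$-psh functions on $X$. They differ from $u_0$ by $O(1/k)$ uniformly, so for large $k$ they all belong to $\mathcal U+[-1,1]$. By Lemmas 4.1(iv), 5.1 and 5.3, each small cell contributes at least $\gamma'k_*^n$ to $\Phi_k(\mathcal U+[-1,1],\mu)$. By (8), the small cells in $D$ together contribute at least
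$$(1-o(1))\gamma'k^n\lambda(D)g_0^{1-s}(\det G)^s.$$
Summing over $D$ and using (11), we obtain
$$\liminf_{k\to\infty}k^{-n}\Phi_k(\mathcal U+[-1,1],\mu)\ge\gamma'(1-2\eta)^{ns}(1-\eta)\kappa^{-s}A(u_0).$$
Let $\gamma'\to\gamma$ and $\eta\to0$. Lemma 4.3(i) gives the required bound for $\mathcal U+[-1,1]$, and (1) transfers it to $\mathcal U$. $\square$

We can now state the main result. Recall that entropy is taken in $L^p(\mu)$ and that $c_{n,p}\in(0,\infty)$ is given by (7).

THEOREM 6.3. *The functional $A$ is upper semicontinuous on $\mathcal P$. For every nonempty closed set $\mathcal F\subset\mathcal P$ and every nonempty relatively open set $\mathcal U\subset\mathcal P$,*
$$\limsup_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal F)\le c_{n,p}\max_{u\in\mathcal F}\Big(\int_Xm_u^{p/(n+p)}\,d\mu\Big)^{(n+p)/p},$$
$$\liminf_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal U)\ge c_{n,p}\sup_{u\in\mathcal U}\Big(\int_Xm_u^{p/(n+p)}\,d\mu\Big)^{(n+p)/p}.$$

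PROOF. The second inequality is Lemma 6.2. Applied to the neighborhood in Lemma 6.1, it shows that $c_{n,p}A^{1/s}\le t$ throughout that neighborhood. Hence $A$ is upper semicontinuous.

If $t>c_{n,p}\max_{\mathcal F}A^{1/s}$, cover the compact set $\mathcal F$ by finitely many neighborhoods from Lemma 6.1. The union of their nets is a net for $\mathcal F$, which proves the first inequality. $\square$

COROLLARY 6.4. *For every $1\le p<\infty$,*
$$\lim_{\varepsilon\to0}\varepsilon^nH(\varepsilon,\mathcal P,L^p(\mu))=c_{n,p}\operatorname{vol}(\alpha).$$
*The same formula holds if potentials are normalized by $\sup_Xu=0$.*

PROOF. Take $\mathcal F=\mathcal U=\mathcal P$ in Theorem 6.3, and use (3) and Proposition 2.2(i). The two normalizations differ by uniformly bounded constants, so the second assertion follows from (1). $\square$

In [17] the centers of a net are required to lie in the set being covered. With that convention, Corollary 6.4 places the lower and upper limits between $c_{n,p}\operatorname{vol}(\alpha)$ and $2^nc_{n,p}\operatorname{vol}(\alpha)$. For $\mathcal P$ in $L^2(\mu)$ the exact formula holds under either convention, because the nearest point projection onto the closed convex set $\mathcal P$ does not increase distances.

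**7. Application to Calabi–Yau metrics.** In this section $\operatorname{vol}(\alpha)>0$, and $u_\mu$ is the solution of the Calabi–Yau equation given by Proposition 2.3. If $\alpha$ is a Kähler class, this is Yau's smooth solution of
$$(\theta+dd^cu_\mu)^n=\operatorname{vol}(\alpha)\mu.$$

LEMMA 7.1. *The only maximizer of $A$ on $\mathcal P$ is $u_\mu$.*

PROOF. We first verify the known inequality $\operatorname{MA}(u)\ge m_u\mu$. In a chart, put $v=\psi+u$ and $v_j=\max\{v,-j\}$. The standard mollifications of $v_j$ decrease to $v_j$, and their complex Hessians converge almost everywhere to $(dd^cv_j)_{\rm ac}$. The Bedford–Taylor measures converge weakly along decreasing sequences of locally uniformly bounded psh functions [4]. Fatou's lemma therefore gives
$$(dd^cv_j)^n\ge(dd^cv_j)_{\rm ac}^n.$$
For almost every $x\in\{v>-j\}$, the polynomial in Proposition 2.1 satisfies $P_x(x)=v(x)>-j$. Then $|v_j-P_x|\le|v-P_x|$ near $x$, so $v_j$ has the same polynomial. Thus $(dd^cv_j)_{\rm ac}=(dd^cv)_{\rm ac}$ almost everywhere on $\{v>-j\}$. Restricting to this set and letting $j\to\infty$ proves the inequality.

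By (3) and Proposition 2.2(i), a maximizer $u$ exists and satisfies $m_u=\operatorname{vol}(\alpha)$ almost everywhere. Hence $\operatorname{MA}(u)\ge\operatorname{vol}(\alpha)\mu$. The mass bound in Proposition 2.3 forces equality, and uniqueness gives $u=u_\mu$. $\square$

Define $I:L^p(\mu)\to[0,\infty]$ by
$$I(u)=c_{n,p}\big(\operatorname{vol}(\alpha)-A(u)^{1/s}\big)$$
for $u\in\mathcal P$, and by $I(u)=\infty$ otherwise. By Theorem 6.3 and Lemma 7.1, $I$ has compact sublevel sets and vanishes only at $u_\mu$.

THEOREM 7.2. *For each $\varepsilon>0$, let $\mathcal N_\varepsilon$ be any $\varepsilon$-net of least size for $\mathcal P$ in $L^p(\mu)$, and let $v_\varepsilon$ be uniformly distributed on $\mathcal N_\varepsilon$. For closed $F\subset L^p(\mu)$ and open $U\subset L^p(\mu)$,*
$$\limsup_{\varepsilon\to0}\varepsilon^n\log\Pr(v_\varepsilon\in F)\le-\inf_FI,\qquad
\liminf_{\varepsilon\to0}\varepsilon^n\log\Pr(v_\varepsilon\in U)\ge-\inf_UI.$$
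*In particular, for each $\delta>0$ there is a $c>0$ such that, for all sufficiently small $\varepsilon$,*
$$\Pr\big(\|v_\varepsilon-u_\mu\|_{L^p(\mu)}\ge\delta\big)\le\exp(-c\varepsilon^{-n}).$$

PROOF. Corollary 6.4 gives $\varepsilon^n\log|\mathcal N_\varepsilon|\to c_{n,p}\operatorname{vol}(\alpha)$.

Let $u\in U\cap\mathcal P$, and choose $r>0$ so that the closed ball of radius $2r$ about $u$ lies in $U$. For $\varepsilon<r$, the set $\mathcal N_\varepsilon\cap U$ is an $\varepsilon$-net for the open $r$-ball about $u$ in $\mathcal P$. The lower bound now follows from Theorem 6.3.

For the upper bound, put
$$\mathcal F_r=\{u\in\mathcal P:\operatorname{dist}(u,F)\le r\}.$$
If $\varepsilon\le r$, every point of $\mathcal P$ covered by a member of $\mathcal N_\varepsilon\cap F$ lies in $\mathcal F_r$. These members can therefore be replaced by any $\varepsilon$-net for $\mathcal F_r$. By the minimality of $\mathcal N_\varepsilon$, there are none of them if $\mathcal F_r$ is empty, and otherwise
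$$\log|\mathcal N_\varepsilon\cap F|\le H(\varepsilon,\mathcal F_r).$$
By Theorem 6.3, the upper limit in question is at most $-\inf_{\mathcal F_r}I$. Since $\mathcal P$ is compact and $I$ is lower semicontinuous, $\inf_{\mathcal F_r}I\to\inf_FI$ as $r\to0$.

For the last assertion, take $F$ to be the complement of the open $\delta$-ball about $u_\mu$, on which the infimum of $I$ is positive. $\square$

## REFERENCES

[1] ALBERTI, G., BIANCHINI, S. and CRIPPA, G. (2014). On the $L^p$-differentiability of certain classes of functions. *Rev. Mat. Iberoam.* **30** 349–367.

[2] BANDTLOW, O. F. and NIVOCHE, S. (2022). New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces. *J. Eur. Math. Soc.* **24** 2493–2532.

[3] BÁRÁNY, I. (1997). Affine perimeter and limit shape. *J. Reine Angew. Math.* **484** 71–84.

[4] BEDFORD, E. and TAYLOR, B. A. (1982). A new capacity for plurisubharmonic functions. *Acta Math.* **149** 1–40.

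[5] BERGER, T. (1971). *Rate Distortion Theory*. Prentice-Hall, Englewood Cliffs, NJ.

[6] BERMAN, R. J. (2017). Large deviations for Gibbs measures with singular Hamiltonians and emergence of Kähler–Einstein metrics. *Comm. Math. Phys.* **354** 1133–1172.

[7] BERNDTSSON, B. (2009). Probability measures related to geodesics in the space of Kähler metrics. arXiv:0907.1806.

[8] BIRMAN, M. SH. and SOLOMYAK, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* **73** 331–355.

[9] BOUCKSOM, S. (2002). On the volume of a line bundle. *Internat. J. Math.* **13** 1043–1063. arXiv:math/0201031.

[10] BOUCKSOM, S., EYSSIDIEUX, P., GUEDJ, V. and ZERIAHI, A. (2010). Monge–Ampère equations in big cohomology classes. *Acta Math.* **205** 199–262.

[11] BRONSHTEIN, E. M. (1976). $\varepsilon$-entropy of convex sets and functions. *Siberian Math. J.* **17** 393–398.

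[12] DEMAILLY, J.-P. (1992). Regularization of closed positive currents and intersection theory. *J. Algebraic Geom.* **1** 361–409.

[13] DUDLEY, R. M. (1978). Central limit theorems for empirical measures. *Ann. Probab.* **6** 899–929.

[14] FINSKI, S. (2026). Metric entropy of the space of holomorphic functions. arXiv:2607.18890.

[15] GRAF, S. and LUSCHGY, H. (2000). *Foundations of Quantization for Probability Distributions*. Lecture Notes in Math. **1730**. Springer, Berlin. (The reduction to a cube by scaling in Sections 5 and 6 follows the pattern of the proof of Zador's theorem given there.)

[16] GUEDJ, V. and ZERIAHI, A. (2017). *Degenerate Complex Monge–Ampère Equations*. European Mathematical Society, Zürich.

[17] HISAMOTO, T. (2026). Metric entropy of Kähler potentials. arXiv:2609.29002.

[18] KOLMOGOROV, A. N. and TIKHOMIROV, V. M. (1961). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. *Amer. Math. Soc. Transl. (2)* **17** 277–364.

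[19] MCELIECE, R. J. and POSNER, E. C. (1971). Hide and seek, data storage, and entropy. *Ann. Math. Statist.* **42** 1706–1716.

[20] NIVOCHE, S. (2004). Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the $\varepsilon$-entropy. *Invent. Math.* **158** 413–450.

[21] OHSAWA, T. and TAKEGOSHI, K. (1987). On the extension of $L^2$ holomorphic functions. *Math. Z.* **195** 197–204.

[22] POLLACK, R. and ROY, M.-F. (1993). On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris Sér. I Math.* **316** 573–577.

[23] SAKS, S. (1937). *Theory of the Integral*, 2nd ed. Monografie Matematyczne **7**, Warsaw.

[24] SHIFFMAN, B. and ZELDITCH, S. (1999). Distribution of zeros of random and quantum chaotic sections of positive line bundles. *Comm. Math. Phys.* **200** 661–683.

[25] WARREN, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* **133** 167–178.

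[26] YAU, S.-T. (1978). On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation. I. *Comm. Pure Appl. Math.* **31** 339–411.
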